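\documentclass[10pt,twoside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cyc}{\mathrm{cyc}}

\title{Quantization of linear Poisson orbifolds by Clifford algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a faithful real representation of a finite group $\Gamma$.
Halbout, Oudom and Tang proved that every linear Poisson structure on
$S(V^*)\rtimes\Gamma$ is quantizable when $V$ has an invariant complex
structure. We give a short proof which treats all groups at once and
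needs no complex structure. The constant term of the quantized
relations is read off from the square of one odd element of
$\Cl(V)\rtimes\Gamma$. The last obstruction vanishes because this
element commutes with its square.
\end{abstract}
\maketitle

\section{Introduction}

The crossed product $S(V^*)\rtimes\Gamma$ serves as the algebra of
functions on the orbifold $V/\Gamma$. A Poisson structure on it is a
Hochschild class of degree two with zero Gerstenhaber square. Besides a
bivector field on $V$, such a class may have components on the fixed
subspaces of codimension two \cite{NPPT,HT}. This paper concerns the
quantization of the Poisson structures $\pi$ with linear coefficients.
One looks for a constant cochain $b$ such that the relations
\[
x\otimes y-y\otimes x=\hbar\sum_\gamma\pi_\gamma(x,y)\gamma
+\hbar^2\sum_\gamma b_\gamma(x,y)\gamma,\qquad x,y\in V^*,
\]
have the PBW property. By the criterion of Braverman and Gaitsgory
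\cite{BG}, this means that $\llbracket\pi,\pi\rrbracket=2\partial b$
and $\llbracket b,\pi\rrbracket=0$. The Poisson condition says that the
first equation can be solved. The difficulty is to satisfy the second
as well.

Halbout, Oudom and Tang \cite[Theorem 3.7]{HOT} proved that this is
possible when $V$ has a $\Gamma$-invariant complex structure. They treat
abelian groups first and reduce the general case to stabilizers acting
on $\mathbb C^2$. They then classify the nonabelian finite subgroups of
$GL(2,\mathbb C)$ with no nontrivial scalars, and settle the resulting
dihedral groups by a computation in coordinates. Later, Shepler and
Witherspoon \cite{SW} studied these relations for arbitrary actions,
under the name of Drinfeld orbifold algebras. Foster-Greenwood and
Kriloff \cite{FK1,FK2} solved the two equations for several
representations of the symmetric groups, also by explicit computation.

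We prove the theorem for every faithful real representation
(Theorem \ref{thm:main}), with no classification of groups and no
computation in coordinates. We do not know of an earlier proof in this
generality. The cocycle $\pi$ defines an odd derivation $d=d_0+d_1$ of
$\wedge V\rtimes\Gamma$, where $d_0$ comes from the identity component
of $\pi$, and the two equations become
\[
d^2=[b,\cdot\,],\qquad db=0.
\]
When $\wedge V$ is deformed to the Clifford algebra, $d_1$ lifts to an
inner derivation $[\theta,\cdot\,]$. An inner derivation satisfies both
equations with $b=\theta^2$. We show that $\theta^2$ has degree at most
two modulo the center, and take leading terms. The Poisson condition is
needed only to put $d_0$ back. Apart from linear algebra, the one result
we quote is the PBW criterion, on which \cite{HOT} also rests.

Several of the ideas have earlier sources. The two equations above are
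those of Positselski's curved Koszul duality \cite{P}. The model for
$\theta$ is the cubic element of the Clifford algebra of a quadratic Lie
algebra, whose commutator deforms the Chevalley--Eilenberg differential
\cite{KS,K}. Lemma \ref{lem:lift} is a form of the usual untwisting of
$\Cl(V)\rtimes\Gamma$ by the pin cover (see \cite{KW} for Weyl groups),
and pin lifts of the elements of codimension two occur in the Dirac
theory of Drinfeld Hecke algebras \cite{BCT,C}. The two short steps that
handle $d_0$ are versions of arguments in \cite{HOT}, and we prove them
in full. Our contribution is the element $\theta$ and the use of its
square.

Section 2 recalls the definitions and rewrites the PBW criterion in
$\wedge V\rtimes\Gamma$. Section 3 proves the theorem. Section 4, which
the proof does not use, gives a closed formula for $b$ and an example.

\section{Preliminaries and conventions}

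Throughout, $V$ is a finite dimensional faithful real representation of
a finite group $\Gamma$ with identity $e$. We choose an invariant inner
product $\langle\ ,\ \rangle$ and use it to identify $V^*$ with $V$.
Elements of $\wedge V$ are viewed as alternating forms on $V^*$, and
$\iota_v$ is contraction with $v$ in the first argument. For
$\gamma\in\Gamma$ we write $V^\gamma$ for the fixed subspace and put
\[
N^\gamma=(V^\gamma)^\perp=(1-\gamma^{\pm1})V,\qquad
l(\gamma)=\dim N^\gamma,\qquad \cS=\{s\in\Gamma: l(s)=2\}.
\]
Since $\gamma$ is orthogonal, $\det\gamma=(-1)^{l(\gamma)}$. The symbol
$\sum_\cyc$ denotes the sum over the cyclic permutations of
$x,y,z\in V^*$.

\subsection{Linear Poisson structures on $S(V^*)\rtimes\Gamma$}

A $k$-cochain is a family $f=(f_\gamma)_{\gamma\in\Gamma}$ of elements
of $S(V^*)\otimes\wedge^kV$ which is invariant, meaning that
${}^gf_\gamma=f_{g\gamma g^{-1}}$. It is called constant or linear when
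its coefficients are. The Hochschild cohomology of $S(V^*)\rtimes\Gamma$
is represented by the cochains with
\[
f_\gamma\in S({V^\gamma}^*)\otimes\wedge^{k-l(\gamma)}V^\gamma\otimes
\wedge^{l(\gamma)}N^\gamma;
\]
see \cite{NPPT}. Let $\pr_\gamma$ be the projection onto this subspace
determined by $V=V^\gamma\oplus N^\gamma$.

As in \cite{HOT}, a \emph{linear cocycle} is a 2-cochain $\pi$ which
vanishes outside $\{e\}\cup\cS$ and has components
\[
\pi_e\in V^*\otimes\wedge^2V,\qquad
\pi_s=v_s\otimes\omega_s\quad\text{with}\quad
v_s\in V^s,\ \omega_s\in\wedge^2N^s\qquad(s\in\cS).
\]
As $N^s$ is a plane, $\omega_s\wedge N^s=0$. Equivalently,
\begin{equation}\label{eq:plane}
\sum_\cyc\omega_s(x,y)(z-{}^sz)=0.
\end{equation}
For a constant or linear 2-cochain $f$, set
\[
(\partial f)_\gamma(x,y,z)=\sum_\cyc f_\gamma(x,y)(z-{}^\gamma z),\qquad
\llbracket f,\pi\rrbracket_\gamma(x,y,z)=\sum_{\alpha\beta=\gamma}\sum_\cyc
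f_\alpha\big(\pi_\beta(x,y),z+{}^\beta z\big).
\]
By (\ref{eq:plane}), $\partial\pi=0$, and $z+{}^\beta z$ may be replaced
by $2z$ in the second formula.

A \emph{linear Poisson structure} is a linear cocycle whose Gerstenhaber
square vanishes in cohomology. Explicitly \cite[Section 2.3]{HOT}, the
condition is
\begin{equation}\label{eq:poisson}
\pr_\gamma\llbracket\pi,\pi\rrbracket_\gamma=0
\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

\subsection{The Braverman--Gaitsgory criterion}

Given a linear 2-cochain $\pi$ and a constant 2-cochain $b$, let
\[
H_{\pi,b}=(T(V^*)\rtimes\Gamma)[\hbar]\Big/\Big\langle
x\otimes y-y\otimes x-\hbar\sum_\gamma\pi_\gamma(x,y)\gamma
-\hbar^2\sum_\gamma b_\gamma(x,y)\gamma\Big\rangle .
\]
This algebra has the \emph{PBW property} if its specialization at
$\hbar=1$, filtered by word length in $V^*$, has associated graded
algebra $S(V^*)\rtimes\Gamma$. In that case $H_{\pi,b}$ is the Rees
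algebra of the filtration, so it is free over $\mathbb R[\hbar]$, and its
$\hbar$-adic completion is a deformation quantization of $\pi$. We use
the criterion of \cite{BG} in the form given in \cite[Theorem 3.1]{SW},
which supplies a factor 2 missing in \cite{HOT}.

\begin{theorem}[\cite{BG,SW}]\label{thm:BG}
The algebra $H_{\pi,b}$ has the PBW property if and only if
\[
\partial\pi=0,\qquad\llbracket\pi,\pi\rrbracket=2\,\partial b,\qquad
\llbracket b,\pi\rrbracket=0.
\]
\end{theorem}

\subsection{The criterion in the algebra $\wedge V\rtimes\Gamma$}

Let $E=\wedge V\rtimes\Gamma$, graded by exterior degree, with
$\gamma\xi\gamma^{-1}={}^\gamma\xi$ for $\xi\in V$. We write its elements
as $\sum_\gamma\gamma\mu_\gamma$ with $\mu_\gamma\in\wedge V$, keeping
the group elements on the left. From now on $[\ ,\ ]$ is the
supercommutator. For $\mu\in\wedge V$ and $\xi\in V$ we have
\begin{equation}\label{eq:comm}
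[\gamma\mu,\xi]=\gamma\,\mu\wedge(\xi-{}^{\gamma^{-1}}\xi).
\end{equation}

\begin{lemma}\label{lem:support}
If $\mu\in\wedge^kV$ with $k<l(\gamma)$ and $[\gamma\mu,V]=0$, then
$\mu=0$.
\end{lemma}

\begin{proof}
By (\ref{eq:comm}), $\mu\wedge N^\gamma=0$. So $\mu$ is divisible by a
volume form of $N^\gamma$, which has degree $l(\gamma)$.
\end{proof}

Fix a linear cocycle $\pi$. Let $d_0$ be the odd derivation of $\wedge V$
with $d_0\xi=\xi\circ\pi_e$ for $\xi\in V$. Define operators of degree
one on $E$ by
\[
d_0(\gamma\mu)=\gamma\,d_0\mu,\qquad
d_1(\gamma\mu)=\sum_{s\in\cS}\gamma s\,\omega_s\wedge\iota_{v_s}\mu,\qquad
d=d_0+d_1.
\]
By (\ref{eq:comm}), $s\omega_s$ commutes with $\wedge V$, so $d_1$
satisfies the Leibniz rule on $\wedge V$. Both $d_0$ and $d_1$ are
equivariant, since $\pi$ is invariant. Hence they are odd derivations of
$E$ which vanish on $\Gamma$. We identify a constant 2-cochain $b$ with
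$\sum_\gamma\gamma b_\gamma\in E^2$. Invariance means that this element
commutes with $\Gamma$.

\begin{lemma}\label{lem:dual}
For every constant 2-cochain $b$ and every $\xi\in V$,
\begin{equation}\label{eq:dual}
d^2\xi=\frac12\sum_\gamma\gamma\,
\big(\xi\circ\llbracket\pi,\pi\rrbracket_\gamma\big),\qquad
db=\frac12\sum_\gamma\gamma\,\llbracket b,\pi\rrbracket_\gamma,\qquad
[b,\xi]=\sum_\gamma\gamma\,\big(\xi\circ(\partial b)_\gamma\big).
\end{equation}
Consequently, $H_{\pi,b}$ has the PBW property if $d^2=[b,\cdot\,]$ and
$db=0$.
\end{lemma}

\begin{proof}
We have $d\xi=\sum_\beta\beta\,(\xi\circ\pi_\beta)$, and this element
commutes with $\wedge V$. Thus
$d(\xi\wedge\eta)=(d\xi)\eta-(d\eta)\xi$. By linearity, for
$\mu\in\wedge^2V$,
\[
d(\alpha\mu)=\sum_\beta\alpha\beta\,\nu_\beta,\qquad
\nu_\beta(x,y,z)=\sum_\cyc\mu\big(\pi_\beta(x,y),z\big)
=\frac12\sum_\cyc\mu\big(\pi_\beta(x,y),z+{}^\beta z\big).
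\]
Take $\mu=\xi\circ\pi_\alpha$ or $\mu=b_\alpha$ and sum over $\alpha$ to
get the first two formulas. The third is (\ref{eq:comm}), because
${}^{\gamma^{-1}}\xi=\xi\circ\gamma$. The last assertion now follows
from Theorem \ref{thm:BG}.
\end{proof}

\section{PBW property for linear Poisson structures}

We first solve the equations of Lemma \ref{lem:dual} for $d_1$, and then
show that the same $b$ solves them for $d$.

\subsection{The Clifford algebra}

Let $\Cl(V)$ be the Clifford algebra with relations
$\xi\eta+\eta\xi=\langle\xi,\eta\rangle$, and let
$C=\Cl(V)\rtimes\Gamma$, with $V$ odd and $\Gamma$ even. For $a\in C$,
denote by $a_\gamma$ its component in $\gamma\,\Cl(V)$. Let $C_k$ be the
span of the products $\gamma\xi_1\cdots\xi_j$ with $j\le k$ and
$j\equiv k \pmod 2$. The symbol maps
\[
\sigma_k:C_k\longrightarrow C_k/C_{k-2}=E^k
\]
are compatible with products, and hence with supercommutators.

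\begin{lemma}\label{lem:lift}
Suppose that $l=l(\gamma)$ is even, and let $\omega\in\wedge^lN^\gamma$.
There is a unique even element
$\zeta(\gamma,\omega)\in\gamma\,\Cl(N^\gamma)$ which commutes with $V$ and
satisfies $\sigma_l(\zeta(\gamma,\omega))=\gamma\omega$. It is linear in
$\omega$, and
$g\,\zeta(\gamma,\omega)\,g^{-1}=\zeta(g\gamma g^{-1},{}^g\omega)$ for
$g\in\Gamma$.
\end{lemma}

\begin{proof}
For $u\neq0$ in $V$, let $r_u$ be the reflection in $u^\perp$, so that
$u\xi u^{-1}=-r_u(\xi)$ in $\Cl(V)$. By the Cartan--Dieudonn\'e theorem,
$\gamma^{-1}$ is a product of at most $l$ reflections $r_{u_i}$ with
$u_i\in N^\gamma$. The $u_i$ span $N^\gamma$, since $\gamma$ fixes no
nonzero vector there, so they form a basis. The element
$\gamma u_1\cdots u_l$ therefore commutes with $V$ and has nonzero symbol
$\gamma\,u_1\wedge\cdots\wedge u_l$. A multiple of it is the required
element.

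If there were two such elements, the leading symbol of their difference
would have degree less than $l$ and commute with $V$, contrary to Lemma
\ref{lem:support}. Linearity and equivariance follow from uniqueness.
\end{proof}

\subsection{Quantization away from the identity component}

For a linear cocycle $\pi$, define
\[
\zeta_s=\zeta(s,\omega_s),\qquad\theta_s=v_s\zeta_s,\qquad
\theta=\sum_{s\in\cS}\theta_s\in C,\qquad D=[\theta,\cdot\,].
\]
By Lemma \ref{lem:lift}, $\theta_s$ depends only on $s$ and $\pi_s$, and
does so equivariantly. Hence the odd element $\theta$ commutes with
$\Gamma$. Since $\zeta_s$ commutes with $V$, the odd derivation $D$
satisfies
\begin{equation}\label{eq:D}
D\gamma=0,\qquad D\xi=\sum_{s\in\cS}\langle v_s,\xi\rangle\,\zeta_s\in C_2
\qquad(\gamma\in\Gamma,\ \xi\in V).
\end{equation}
It follows that $D$ maps $C_k$ to $C_{k+1}$ and induces a derivation of
$E$. This derivation agrees with $d_1$ on $\Gamma$ and on $V$, so
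\begin{equation}\label{eq:symbol}
\sigma_{k+1}(Da)=d_1\sigma_k(a)\qquad(a\in C_k).
\end{equation}

\begin{lemma}\label{lem:square}
The component $(\theta^2)_\gamma$ lies in $\gamma\,\Cl(N^\gamma)$. It is
zero unless $l(\gamma)\in\{0,2,4\}$.
\end{lemma}

\begin{proof}
Only products $\gamma=st$ with $s,t\in\cS$ occur in $\theta^2$. Such a
product fixes $V^s\cap V^t$ and has determinant $1$. This proves the
second assertion.

By (\ref{eq:D}), $D\xi$ commutes with $\Cl(V)$, and
$t(D\xi)t^{-1}=D({}^t\xi)$. As $\theta_t\in t\,\Cl(V)$, we get
$\theta_t\,D\xi=D({}^t\xi)\,\theta_t$. Therefore
\[
[\theta^2,\xi]=\theta\,(D\xi)-(D\xi)\,\theta
=\sum_{t\in\cS}D({}^t\xi-\xi)\,\theta_t
=\sum_{s,t\in\cS}\langle v_s,{}^{st}\xi-\xi\rangle\,\zeta_s\theta_t,
\]
where the last equality uses that $s$ fixes $v_s$. Since
$\zeta_s\theta_t\in st\,\Cl(V)$, the $\gamma$-component of the right side
vanishes when $\xi\in V^\gamma$. So $(\theta^2)_\gamma=\gamma a$, where
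$a\in\Cl(V)$ is even and commutes with $V^\gamma$. In an orthonormal
basis adapted to $V^\gamma\oplus N^\gamma$, an even monomial anticommutes
with the basis vectors it contains and commutes with the others. Hence
$a\in\Cl(N^\gamma)$.
\end{proof}

\begin{proposition}\label{prop:twisted}
For every linear cocycle $\pi$ there is a constant 2-cochain $b$, with
$b_\gamma\in\wedge^2N^\gamma$ and $b_\gamma=0$ unless $l(\gamma)=4$, such
that
\[
d_1^2=[b,\cdot\,],\qquad d_1b=0.
\]
\end{proposition}

\begin{proof}
Let $l(\gamma)\in\{0,2,4\}$. By Lemmas \ref{lem:square} and
\ref{lem:lift}, there is a unique even element
$c_\gamma\in\gamma\,\Cl(N^\gamma)$ which commutes with $V$ and has the same
symbol of degree $l(\gamma)$ as $(\theta^2)_\gamma$. Since $\theta^2$
commutes with $\Gamma$, uniqueness shows that $c=\sum c_\gamma$ does too.
Thus $c$ is central in $C$.

Put $B=\theta^2-c$. Its components satisfy
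$B_\gamma\in\gamma\,\Cl(N^\gamma)\cap C_{l(\gamma)-2}$, and they vanish
unless $l(\gamma)\in\{0,2,4\}$. Hence $B\in C_2$, and $b=\sigma_2(B)$ is
a constant 2-cochain of the stated form. Because $c$ is central,
\[
D^2=[\theta^2,\cdot\,]=[B,\cdot\,],\qquad DB=[\theta,\theta^2]=0.
\]
Taking symbols and using (\ref{eq:symbol}) gives the two equations.
\end{proof}

\begin{remark}
By Lemma \ref{lem:dual}, every linear cocycle with $\pi_e=0$ is therefore
quantizable. That these cocycles are Poisson structures was proved in
\cite[Theorem 9.2]{SW2}.
\end{remark}

\subsection{Quantization in the general case}

The following statement contains both the complex case
\cite[Theorem 3.7]{HOT} and the abelian case \cite[Theorem 3.4]{HOT}.

\begin{theorem}\label{thm:main}
Let $V$ be a finite dimensional faithful real representation of a finite
group $\Gamma$, and let $\pi$ be a linear Poisson structure on
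$S(V^*)\rtimes\Gamma$. With $b$ as in Proposition \ref{prop:twisted}, the
algebra $H_{\pi,b}$ has the PBW property. In particular, $\pi$ is
quantizable.
\end{theorem}

\begin{proof}
We verify the two equations of Lemma \ref{lem:dual}.

\medskip
\noindent{\bf Step I:} $d^2=[b,\cdot\,]$. For $\xi\in V$, Proposition
\ref{prop:twisted} gives
\[
d^2\xi=d_0^2\xi+\sum_{s\in\cS}s\,J_s(\xi)+[b,\xi],\qquad
J_s(\xi)=\langle v_s,\xi\rangle\,d_0\omega_s+\omega_s\wedge\iota_{v_s}d_0\xi.
\]
The three terms of $d^2\xi$ are supported on the elements with $l=0$, $2$
and $4$ respectively. Regard $J_s$ as an element of
$\Hom(V,\wedge^3V)=V^*\otimes\wedge^3V$. By (\ref{eq:dual}), the Poisson
condition (\ref{eq:poisson}) gives $d_0^2\xi=0$ and $\pr_sJ_s=0$.

Let $I\subset\wedge V$ be the ideal generated by $N^s$. It consists of
the forms whose restriction to $V^s$ is zero. It is stable under
$\iota_{v_s}$ because $v_s\in V^s$, and under $d_0$ because the invariant
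map $\pi_e$ sends $V^s\times V^s$ to $V^s$. Since $\omega_s\in I^2$, we
get $J_s(V)\subset I^2$ and $J_s(N^s)\subset I^3=0$. This says that
$J_s\in{V^s}^*\otimes V^s\otimes\wedge^2N^s$, so $J_s=\pr_sJ_s=0$. The
derivations $d^2$ and $[b,\cdot\,]$ thus agree on $V$. Both vanish on
$\Gamma$, so they are equal.

\medskip
\noindent{\bf Step II:} $db=0$. By Step I,
$[db,\xi]=d[b,\xi]-[b,d\xi]=d^3\xi-d^3\xi=0$ for all $\xi\in V$. On the
other hand, $d_1b=0$ gives
\[
db=\sum_{l(\gamma)=4}\gamma\,d_0b_\gamma,\qquad d_0b_\gamma\in\wedge^3V.
\]
Each summand vanishes by Lemma \ref{lem:support}.
\end{proof}

\begin{remark}
The constant case \cite{EG}, \cite[Theorem 3.1]{HOT} also follows from
Lemma \ref{lem:dual}. Take $\pi=0$, and let $b$ be a constant 2-cochain
supported on $\{e\}\cup\cS$ with $b_s\in\wedge^2N^s$. Then $d=0$, and $b$
is central in $E$ by (\ref{eq:comm}). So $H_{0,b}$ quantizes $b$, with
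$\hbar^2$ as the parameter.
\end{remark}

\section{A formula for the constant term and an example}

Let $R_\gamma$ be the operator on $V$ which is inverse to $1-\gamma$ on
$N^\gamma$ and zero on $V^\gamma$.

\begin{proposition}\label{prop:formula}
For $l(\gamma)=4$, the cochain $b$ of Theorem \ref{thm:main} is given by
\[
b_\gamma(x,y)=\frac12\sum_{s,t\in\cS,\ st=\gamma}
(\omega_s\wedge\omega_t)(v_t,R_\gamma v_s,x,y).
\]
\end{proposition}

\begin{proof}
Since $\iota_{v_t}\omega_t=0$, the $\gamma$-component of
$[b,\xi]=d_1^2\xi$ reads
\[
b_\gamma\wedge(\xi-{}^{\gamma^{-1}}\xi)
=\sum_{st=\gamma}\langle v_s,\xi\rangle\,\iota_{v_t}(\omega_s\wedge\omega_t).
\]
Let $n_1,\dots,n_4$ be an orthonormal basis of $N^\gamma$, and let
$R_\gamma^*$ be the adjoint of $R_\gamma$. Put $\xi=R_\gamma^*n_i$, apply
$\iota_{n_i}$ and sum over $i$. The left side becomes
$\sum_i\iota_{n_i}(n_i\wedge b_\gamma)=2b_\gamma$, and the right side
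becomes
$\sum_{st=\gamma}\iota_{R_\gamma v_s}\iota_{v_t}(\omega_s\wedge\omega_t)$.
\end{proof}

\begin{example}
Let the symmetric group $S_5$ permute the basis $e_1,\dots,e_5$ of
$\mathbb R^5$. Here the group is not abelian and $V$ has no complex
structure. Let $\pi$ be supported on the 3-cycles, with
\[
v_{(ijk)}=e_i+e_j+e_k,\qquad
\omega_{(ijk)}=e_i\wedge e_j+e_j\wedge e_k+e_k\wedge e_i.
\]
Then $b$ is supported on the 5-cycles. The cycle $\gamma=(12345)$ has
five factorizations into two 3-cycles, namely $(123)(345)$ and its
conjugates by powers of $\gamma$. Proposition \ref{prop:formula} gives
$b_\gamma(e_i,e_{i+1})=-1$ and $b_\gamma(e_i,e_{i+2})=2$, with indices
modulo 5. These are the values found in \cite[Section 3]{FK1}.
\end{example}

\end{document}
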